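\documentclass[12pt, reqno, a4paper]{amsart}

\usepackage{amssymb, amsmath, amsthm, enumitem, url}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\lcm}{lcm}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Multiplicative recurrence via geometric series]{Multiplicative recurrence of M\"obius transformations via geometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leung and T\'afula determined when the ratios $(an+b)/(cn+d)$ form a set of multiplicative recurrence. We give a short, self-contained proof of their theorem. The cliques that force recurrence are written down in the form $\{q^N-q^m : m\in M\}$ and verified by summing a geometric series.
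\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Furstenberg \cite{Fur77} and S\'ark\"ozy \cite{Sar78}, every set of integers of positive upper density has two distinct elements that differ by a square. Replacing differences by ratios leads to multiplicative recurrence. This notion goes back to Bergelson \cite{Ber05}, and it underlies recent progress on the partition regularity of quadratic equations \cite{FH17, FKM25}. It comes in two forms.

\begin{definition}[Set of multiplicative recurrence]
We call $R\subseteq\Q_{>0}\setminus\{1\}$ a \textit{set of multiplicative recurrence} if, whenever $(\N,\times)$ acts on a probability space $(X,\mathcal B,\mu)$ by measure-preserving maps $T_n$ and $\mu(B)>0$, some $x,y\in\N$ with $x/y\in R$ satisfy $\mu(T_x^{-1}B\cap T_y^{-1}B)>0$.
\end{definition}

\begin{definition}[Set of topological multiplicative recurrence]
We call $R\subseteq\Q_{>0}\setminus\{1\}$ a \textit{set of topological multiplicative recurrence} if, whenever $\N$ is finitely colored, some $x,y\in\N$ with $x/y\in R$ have the same color.
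\end{definition}

For $a,c\in\N$ and $b,d\in\Z$, let
\[
R_{a,b,c,d}:=\left\{\frac{an+b}{cn+d} \,:\, n\in\N,\ cn+d\neq0\right\}\cap(\Q_{>0}\setminus\{1\}).
\]
Donoso, Le, Moreira, and Sun \cite[Theorem 1.6]{DLMS23} showed that this set, if non-empty, is topologically recurrent when $a=c$ and $a$ divides $b$ or $d$. They left open cases such as $(6n+3)/(6n+2)$. The full answer is due to Leung and T\'afula, and our purpose is to give a simpler proof of it.

\begin{theorem}[{\cite[Theorem 1.1]{LT24}}]\label{thm:main}
Let $a,c\in\N$ and $b,d\in\Z$ be such that $R_{a,b,c,d}\neq\emptyset$. The following conditions are equivalent:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $R_{a,b,c,d}$ is a set of multiplicative recurrence;
\item $R_{a,b,c,d}$ is a set of topological multiplicative recurrence;
\item $a=c$ and $a\mid\lcm(b,d)$.
\end{enumerate}
\end{theorem}

One more paragraph recovers their application to Diophantine approximation, which extends results of Klurman and Mangerel \cite{KM18} and of Charamaras, Mountakis, and Tsinas \cite{CMT25}.

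\begin{theorem}[{\cite[Theorem 1.2]{LT24}}]\label{thm:dio}
Let $r\in\N$, and let $a,b,c,d$ be as in Theorem \ref{thm:main}. Condition \textnormal{(iii)} holds if and only if, for all $\varepsilon>0$ and all completely multiplicative $f_1,\ldots,f_r:\N\to\mathbb S^1$, the set
\[
\mathcal A:=\Big\{n\in\N \,:\, an+b>0,\ cn+d>0,\ \max_{1\leq j\leq r}|f_j(an+b)-f_j(cn+d)|<\varepsilon\Big\}
\]
has positive lower asymptotic density.
\end{theorem}

As in \cite{LT24}, we derive recurrence from the existence of arbitrarily large \textit{cliques}. Here a clique for $R$ is a finite set $W\subseteq\N$ such that $x/y\in R$ for all $x>y$ in $W$. Constructing these is the heart of the matter. In \cite{LT24}, which contains the only earlier proof known to us, the triple $(a,b,d)$ is first normalized and then reduced, by B\'ezout's identity and three substitutions, to the form $(B(B-1),B,B-1)$; see also \cite[Section 3]{Leu26}. An induction tailored to that form then places a clique of any given size in every sufficiently long interval.

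We replace both the reduction and that induction by the identity
\begin{equation}\label{eq:geom}
\frac{Q^s-1}{Q^s-Q}=\frac{t+1}{t},\qquad\text{where } t=Q+Q^2+\cdots+Q^{s-1}.
\end{equation}
The difficulty in a case like $(6n+3)/(6n+2)$ is that one needs ratios $(t+1)/t$ with a prescribed divisor of $t$ \emph{and} a prescribed divisor of $t+1$. A classical construction prescribes one divisor. Identity \eqref{eq:geom} supplies the second for free: every divisor of $Q$ divides $t$, while every common divisor of $Q-1$ and $s$ divides $t+1$. It therefore suffices to use the classical sets as \emph{exponents}. This observation is the main new point of the paper.

In the other direction, we treat all $p$-adic obstructions at once, by showing that $R_{a,b,a,d}$ lies in a single non-trivial coset of a subgroup of $\Q^\times$. Both halves of the proof apply directly to (i) and to (ii), so Furstenberg's correspondence principle is not needed. The only results we quote are the Chinese remainder theorem and the fact that the characters of an abelian group separate its points.

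\medskip
\noindent\textit{Notation.}
We write $\N=\{1,2,\ldots\}$, and $\mathbb S^1$ for the complex unit circle. The $p$-adic valuation on $\Q$ is $v_p$. By convention, $v_p(0)=\infty$ and $\lcm(b,d)=0$ if $bd=0$.

\section{Proof of Theorem \ref{thm:main}: $\textnormal{(i) or (ii)}\implies\textnormal{(iii)}$}

If (iii) fails, then a single character rules out both kinds of recurrence.

\begin{theorem}\label{thm:nec}
Suppose that $R:=R_{a,b,c,d}$ is non-empty and that \textnormal{(iii)} fails. Then there are $\delta>0$ and a homomorphism $f:\Q_{>0}\to\mathbb S^1$ such that $|f(\rho)-1|\geq\delta$ for all $\rho\in R$.
\end{theorem}

The use of Archimedean and $p$-adic characters as obstructions comes from \cite[Section 3]{CMT25}; see also \cite[Section 3]{DLMS23} and \cite[Sections 2 and 4]{LT24}. What we add is the coset argument, which removes the distinction between $v_p(b)=v_p(d)$ and $v_p(b)\neq v_p(d)$.

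\begin{proof}
Suppose $a\neq c$. As $(an+b)/(cn+d)\to a/c$, the set $K:=R\cup\{a/c\}$ is a compact subset of $(0,\infty)\setminus\{1\}$. For small $\tau>0$ we have $0<|\tau\log x|<\pi$ on $K$. The continuous function $f(x):=x^{i\tau}$ then omits the value $1$ on $K$, and so stays bounded away from it.

Suppose $a=c$. Then $b\neq d$ because $R\neq\emptyset$, and $v_p(a)>\max\{v_p(b),v_p(d)\}$ for some prime $p$. Hence $bd\neq0$, and $\eta:=a/b-a/d$ satisfies $0<v_p(\eta)<\infty$. The set
\[
U:=\{x\in\Q^\times \,:\, v_p(x-1)\geq v_p(\eta)\}
\]
is therefore a subgroup of $\Q^\times$. Since $v_p(an+d)=v_p(d)<v_p(a)$, the identities
\[
\frac db\cdot\frac{an+b}{an+d}=1+\eta\cdot\frac{dn}{an+d}
\qquad\text{and}\qquad
\frac db=1+\eta\cdot\frac da
\]
show that $R\subseteq(b/d)U$ and $b/d\notin U$. Take a character $f$ of $\Q^\times/U$ with $f(b/d)\neq1$. Viewed as a function on $\Q_{>0}$, it is constantly equal to $f(b/d)$ on $R$.
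\end{proof}

With $f$ and $\delta$ as above, cut $\mathbb S^1$ into finitely many arcs of equal length less than $\delta$, and color each $x\in\N$ by the arc containing $f(x)$. If $x$ and $y$ have the same color, then $|f(x/y)-1|<\delta$, so $x/y\notin R$. Thus (ii) fails. Next, let $B$ be one of the arcs, and consider the rotations $T_xz:=f(x)z$ of $\mathbb S^1$ with Haar measure. If $T_x^{-1}B$ meets $T_y^{-1}B$, then again $|f(x/y)-1|<\delta$. Thus (i) fails too.

\section{Proof of Theorem \ref{thm:main}: $\textnormal{(iii)}\implies\textnormal{(i) and (ii)}$}

Assume (iii). As $R_{a,b,a,d}$ is non-empty, we have $b\neq d$. Exchanging $b$ and $d$ inverts all ratios and affects neither (i) nor (ii), so we may take $b>d$.

\begin{theorem}\label{thm:suff}
Let $a\in\N$, and let $b>d$ be integers with $a\mid\lcm(b,d)$. Then $R_{a,b,a,d}$ has a clique of every size $k\in\N$.
\end{theorem}

This gives (i) and (ii) by the pigeonhole principle. Indeed, if $W$ is a clique with $|W|>1/\mu(B)$, then the sets $T_x^{-1}B$ with $x\in W$ have measures adding up to more than $1$, so two of them meet in positive measure. Likewise, if $|W|$ exceeds the number of colors, then two elements of $W$ share a color.\footnote{The passage from cliques to (i) is \cite[Lemma 3.1]{LT24}, and is credited there to Moreira.}

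Our exponents come from the next lemma. Sets of this kind, with $u=1$, are familiar from the work of Heath-Brown \cite{HB84}. The proof is the standard one (see \cite{Sch02}), with a factor $u$ inserted.

\begin{lemma}\label{lem:HB}
For all $u,k\in\N$, there is a set $M$ of $k$ positive integers such that $u(m'-m)\mid m$ for all $m<m'$ in $M$.
\end{lemma}

\begin{proof}
For $k=1$, take $\{1\}$. If $M$ works for $k$, put $P:=u\prod_{m\in M}m$. Then $\{P\}\cup(P+M)$ works for $k+1$: for a pair $P<P+m$ we have $um\mid P$, and for a pair $P+m<P+m'$ we have $u(m'-m)\mid m\mid P+m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:suff}]
Each prime power dividing $a$ divides $b$ or $d$, so $a=uw$ for some coprime $u,w\in\N$ with $u\mid b$ and $w\mid d$. Choose an integer $q>\max\{1,d\}$ with
\[
q\equiv1\pmod u,\qquad q\equiv0\pmod w.
\]
Let $M$ be given by Lemma \ref{lem:HB}, and put $N:=2\prod_{m\in M}m$. We claim that the $k$ positive integers
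\[
q^N-q^m\qquad(m\in M)
\]
form a clique.

Let $m<m'$ in $M$. Since $u(m'-m)$ divides both $m$ and $N$, we can write $N-m=s(m'-m)$ with $u\mid s$. Also $s\geq2$, because $N>m'$. Put $Q:=q^{m'-m}$ and $t:=Q+\cdots+Q^{s-1}$. Then
\[
w\mid t\qquad\text{and}\qquad t+1\equiv s\equiv0\pmod u,
\]
so $a=uw$ divides both $bt$ and $d(t+1)$. Their difference $(b-d)t-d$ is at least $q-d>0$, and hence equals $an$ for some $n\in\N$. By \eqref{eq:geom},
\[
\frac{q^N-q^m}{q^N-q^{m'}}
=\frac{Q^s-1}{Q^s-Q}
=\frac{(b-d)(t+1)}{(b-d)t}
=\frac{an+b}{an+d}\in R_{a,b,a,d}.\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\medskip
\noindent\textit{Example.}
For the ratios $(6n+3)/(6n+2)$, take $u=3$, $w=2$ and $q=4$. Lemma \ref{lem:HB} produces in turn the sets $\{1\}$, $\{3,4\}$ and $\{36,39,40\}$. The argument works with any $N>\max M$ divisible by all the numbers $u(m'-m)$. Taking $N=72$ for the last set gives the clique
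\[
\{4^{72}-4^{36},\ 4^{72}-4^{39},\ 4^{72}-4^{40}\}.
\]

\section{Proof of Theorem \ref{thm:dio}}

Suppose first that (iii) fails. Take $f_1=\cdots=f_r=f$ and $\varepsilon=\delta$ from Theorem \ref{thm:nec}. Every $n\in\mathcal A$ then satisfies $an+b=cn+d$. Since $R_{a,b,c,d}\neq\emptyset$, this equation has at most one solution.

Suppose now that (iii) holds, and assume by symmetry that $b>d$. Color $\N$ with finitely many colors so that $\max_j|f_j(x)-f_j(y)|<\varepsilon$ whenever $x$ and $y$ share a color. By Theorem \ref{thm:suff}, there is a clique $W$ whose size $k$ exceeds the number of colors. Let $L\in\N$ be divisible by $a(x-y)$ for all $x>y$ in $W$. For such a pair and an integer $\ell\geq0$, the equation
\[
\frac{x+\ell L}{y+\ell L}=\frac{an+b}{an+d}
\]
has the unique solution
\[
n=n_{x,y}(\ell):=\frac{by-dx}{a(x-y)}+\ell\cdot\frac{(b-d)L}{a(x-y)}.
\]
Both fractions on the right are positive integers, the first because $W$ is a clique. Moreover, $an+b>an+d=(b-d)(y+\ell L)/(x-y)>0$. By complete multiplicativity, $n_{x,y}(\ell)\in\mathcal A$ whenever $x+\ell L$ and $y+\ell L$ share a color. For each $\ell$ this happens for some pair, so for each $J\in\N$ one pair serves for at least $J/k^2$ values $\ell\in\{1,\ldots,J\}$. These values give distinct elements of $\mathcal A$ not exceeding $CJ$, where $C:=\max_{x>y}n_{x,y}(1)$. Hence $\mathcal A$ has lower asymptotic density at least $1/(Ck^2)$. \qed

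\end{document}
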